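\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Jc}{{\mathcal J}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\ag}{{\mathfrak a}}
\renewcommand{\gg}{{\mathfrak g}}
\newcommand{\pg}{{\mathfrak p}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
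\newcommand{\spa}{\operatorname{span}}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\de}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ie}{{\rm i}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\dual}[2]{\langle #1,#2\rangle}

\begin{document}
\parskip4pt

\title[Fourier transforms on nilpotent Lie groups without traces]
{Fourier transforms of $C^*$-algebras of nilpotent Lie groups:
a proof without traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Belti\c t\u a, Belti\c t\u a and Ludwig
on the $C^*$-algebra of a simply connected nilpotent Lie group: it has a finite
composition series with subquotients $C_0(\Gamma,\Kc(\Hc))$, and its Fourier
transform consists of the piecewise norm continuous fields of compact operators
that satisfy certain boundary conditions. We obtain norm continuity on the fine
strata from one first-order weighted inequality for induced representations.
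This replaces both the continuity of traces and the canonical coordinates on
coadjoint orbits. We also regroup the fine strata so that each layer is dense
in the part of the dual that remains.
\end{abstract}

\maketitle

\section{Introduction}

For a vector group $\Vc$, the Fourier transform identifies $C^*(\Vc)$ with
$C_0(\Vc^*)$. For a connected, simply connected nilpotent Lie group $G$, the
transform of an element of $C^*(G)$ is a field of compact operators over a
dual space $\widehat G$ that is usually not Hausdorff, and one would like to
know which fields occur. I.~Belti\c t\u a, D.~Belti\c t\u a and J.~Ludwig
answered this in \cite[Th.~4.6, Cor.~3.11, Th.~4.11]{BBL17}. Our purpose is to
give a short proof of their result (Theorem~\ref{main} below).

The result provides closed ideals
\begin{equation}\label{series}
\{0\}=\Jc_0\subseteq\Jc_1\subseteq\cdots\subseteq\Jc_n=C^*(G),\qquad
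\Jc_\ell/\Jc_{\ell-1}\simeq C_0(\Gamma_\ell,\Kc(\Hc_\ell)).
\end{equation}
The layers $\Gamma_\ell\subseteq\widehat G$ come from the fine stratification of
$\gg^*$ and are homeomorphic to semi-algebraic cones. The first cone is Zariski
open in $\RR^{\ind G}$, where $\ind G$ is the least codimension of a coadjoint
orbit, and the last one is the space of characters. Fourier transforms are norm
continuous on each layer. They are characterized by the fact that their behavior
at infinity in $\Gamma_\ell$ is prescribed, through completely positive maps, by
their restriction to the later layers.

Pedersen \cite{Pe84} had found a finite series with continuous-trace
subquotients. Special classes of groups were treated in
\cite{Ec96,LuTu11,LuRe15}. The proof in \cite{BBL17} realizes the representations
by means of Pedersen's canonical coordinates on orbits \cite{Pe89}, takes the
continuity of matrix coefficients from Lipsman and Rosenberg \cite{LiRo96}, and
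passes to norm continuity by the continuity of traces proved in \cite{Pe84}.
The image of the Fourier transform is then found by the extension theory of Busby
and Delaroche and the noncommutative Stone--Weierstrass theorem. More recently, a
series \eqref{series} was constructed for all completely solvable groups in
\cite{BB24}, using representations induced from the continuous families of
Vergne polarizations of \cite{BB22}. There, too, the continuous-trace property
is an input.

We also induce from Vergne polarizations, but we need no traces. Let $\pi_\xi$
act on $L^2(G/P)$ and let $f\in C_c^\infty(G)$. Over a compact part of $G/P$, the
kernel of $\pi_\xi(f)$ is visibly continuous in $\xi$, so only the tail is at
issue. Differentiating the covariance relation of the induced representation once
gives
$$\norm{\omega_\xi\,\pi_\xi(f)}\le c_f,\qquad\text{where }
\omega_\xi(xP)=\operatorname{dist}(0,xP.\xi).$$
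The weight $\omega_\xi$ tends to infinity on $G/P$, locally uniformly for $\xi$ in
a fine stratum. Hence the tail is locally uniformly small, and norm continuity
follows.

Several ingredients have a history. Splitting off a tail by means of a confining
weight is Rellich's classical argument for Schr\"odinger operators. Comparing
Laplacians in a representation with the norm function on its orbit is familiar
from their spectral theory; see \cite{LMN92}. Lemma~\ref{orbit} is a form of
Puk\'anszky's parametrization of orbits \cite[Th.~3.1.14]{CG90}, and the continuity
of Vergne polarizations in Lemma~\ref{coord} is known \cite{BB22}; we prove both
lemmas in a few lines. The idea of controlling boundary values by the theorems of
Choi--Effros and Arveson is that of \cite{BBL17}. The results we quote are basic
theorems on $C^*$-algebras and on the orbit method, listed in
Subsections~\ref{facts} and~\ref{orbitmethod}.

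One point of \cite{BBL17} needs an adjustment. The theorem includes the density
of $\Gamma_\ell$ in $\Gamma_\ell\cup\dots\cup\Gamma_n$, which is asserted for the
fine strata themselves in \cite[Lemma~4.4]{BBL17} and can fail for them
(Example~\ref{notdense}). For the fine strata we prove all the conclusions except
density and the complete isometry that is deduced from it. For a regrouping of
these strata we prove all the conclusions. We do not discuss the results of
\cite[Sect.~5--6]{BBL17} on special classes of groups.

Section~\ref{prelim} fixes the terminology. Section~\ref{boundary} describes the
image of a piecewise norm continuous Fourier transform for an abstract
$C^*$-algebra. Section~\ref{nilpotent} contains the weighted inequality and the
proof of the main theorem.

\section{Preliminaries}\label{prelim}

\subsection{Notation and standard facts}\label{facts}
We write $\Bc(\Hc)$ and $\Kc(\Hc)$ for the bounded and the compact operators on a
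Hilbert space, and c.p.c.\ for ``completely positive and contractive''. Such maps
are involutive and completely contractive.

Let $\Ac$ be a separable $C^*$-algebra. We use the following elementary facts
\cite[\S\S 3.2, 3.3, 4.1]{Dix64}. The spectrum $\widehat\Ac$ is second countable and
locally quasi-compact, and its open sets are the spectra of the closed ideals. For
$a\in\Ac$ the function $[\pi]\mapsto\norm{\pi(a)}$ is lower semicontinuous, and the
set where it is at least $\varepsilon>0$ is quasi-compact. An irreducible
$C^*$-subalgebra of $\Kc(\Hc)$ equals $\Kc(\Hc)$. If $\Ac$ is liminary, the points
of $\widehat\Ac$ are closed. We also use three classical theorems.
\begin{itemize}
\item \emph{Dauns--Hofmann} \cite[Th.~A.34]{RW98}. For $a\in\Ac$ and
$h\in C_b(\widehat\Ac)$ there is $b\in\Ac$ with $\pi(b)=h([\pi])\pi(a)$ for all
irreducible $\pi$.
\item \emph{Choi--Effros} \cite[Th.~3.10]{CE76}. A $*$-homomorphism of $\Ac$ onto a
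nuclear $C^*$-algebra has a c.p.c.\ right inverse. Liminary algebras are nuclear
\cite[Prop.~2.7.4]{BO08}.
\item \emph{Arveson} \cite[Th.~1.2.3]{Ar69}, applied after adjoining units. A
c.p.c.\ map from a $C^*$-subalgebra of any $C^*$-algebra into $\Bc(\Hc)$ has a
c.p.c.\ extension to the whole algebra.
\end{itemize}

A closed point of a topological space is \emph{separated} if it and any other point
have disjoint neighborhoods. A convergent sequence is \emph{properly convergent} if
it converges to each of its cluster points. In a second countable space every
convergent sequence has a properly convergent subsequence: choose one that is
eventually inside or eventually outside each member of a countable base.

\subsection{Norm controlled dual limits and special solvability}

\begin{definition}\label{strat}
A \emph{norm continuous stratification} of $\widehat\Ac$ consists of
\begin{itemize}
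\item closed sets $\widehat\Ac=S_0\supset S_1\supset\dots\supset S_n=\emptyset$ whose
\emph{layers} $\Gamma_\ell:=S_{\ell-1}\setminus S_\ell$ are Hausdorff;
\item Hilbert spaces $\Hc_\ell$ and, for each $\gamma\in\Gamma_\ell$, a representation
$\pi_\gamma$ on $\Hc_\ell$ in the class $\gamma$,
\end{itemize}
such that for every $a\in\Ac$ the \emph{Fourier transform}
$\hat a(\gamma):=\pi_\gamma(a)$ restricts to norm continuous maps
$\Gamma_\ell\to\Kc(\Hc_\ell)$.
\end{definition}

In this situation $\Ac$ is liminary. Put
$\Jc_\ell:=\{a\in\Ac\mid\hat a|_{S_\ell}=0\}$. Then $\Gamma_\ell$ is the spectrum of
$\Jc_\ell/\Jc_{\ell-1}$, so it is locally compact and second countable. Let
$CB(S_\ell)$ be the $C^*$-algebra of bounded operator fields on $S_\ell$ whose
restriction to each $\Gamma_i$, $i>\ell$, is a norm continuous map into
$\Bc(\Hc_i)$; in particular $CB(S_n)=\{0\}$. It contains
$\Ac_\ell:=\{\hat a|_{S_\ell}\mid a\in\Ac\}\simeq\Ac/\Jc_\ell$.

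\begin{definition}[{\cite{LuRe15}, \cite[Def.~3.7]{BBL17}}]\label{ncdl}
The algebra $\Ac$ has \emph{norm controlled dual limits} if $\widehat\Ac$ has a norm
continuous stratification in which $\Gamma_n$ is the set of characters and the
following holds. Every convergent sequence in $\Gamma_\ell$ whose limits lie in
$S_\ell$ has a properly convergent subsequence $(\gamma_k)$ for which there are
uniformly bounded involutive linear maps
$\tilde\sigma_k\colon CB(S_\ell)\to\Bc(\Hc_\ell)$ with
$$(\forall a\in\Ac)\quad
\lim_{k\to\infty}\norm{\hat a(\gamma_k)-\tilde\sigma_k(\hat a|_{S_\ell})}=0.$$
\end{definition}

\begin{definition}[{\cite[Sect.~2.2]{BBL17}}]\label{special}
The algebra $\Ac$ is \emph{special solvable} if it has a series as in \eqref{series}
with the following properties, where $S_\ell=\widehat{\Ac/\Jc_\ell}$.
\begin{enumerate}[(S1)]
\item $\dim\Hc_n=1$, and $\dim\Hc_\ell=\infty$ for $\ell<n$.
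\item The multiplicative semigroup $\RR$ acts continuously on $\widehat\Ac$, the point
$\gamma_0=0\cdot\gamma$ does not depend on $\gamma$, and $t\mapsto t\cdot\gamma$ is a
topological embedding for $\gamma\ne\gamma_0$.
\item Each $\Gamma_\ell$ is $\RR^\times$-invariant and equivariantly homeomorphic to a
semi-algebraic cone. The cone is a vector space for $\ell=n$. For $\ell=1$ it is
Zariski open in a vector space, whose dimension is denoted by $\ind\Ac$.
\item There are homogeneous functions $h_\ell\colon\widehat\Ac\to\RR$ (no continuity is
required), polynomial on $\Gamma_1$, with
$\Gamma_\ell=\{h_1=\dots=h_{\ell-1}=0\ne h_\ell\}$.
\item The points of $\Gamma_\ell$ are closed and separated in $S_{\ell-1}$.
\item $\Gamma_\ell$ is dense in $S_{\ell-1}$.
\end{enumerate}
\end{definition}

\section{Boundary values of piecewise continuous Fourier transforms}\label{boundary}

In this section $\Ac$ is a separable $C^*$-algebra with a norm continuous
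stratification of its spectrum.

\begin{lemma}\label{trivial}
The map $a\mapsto\hat a|_{\Gamma_\ell}$ induces a $*$-isomorphism of
$\Jc_\ell/\Jc_{\ell-1}$ onto $C_0(\Gamma_\ell,\Kc(\Hc_\ell))$. Moreover, {\rm(S5)} holds.
\end{lemma}

\begin{proof}
Since $\Gamma_\ell$ is the spectrum of $\Jc_\ell/\Jc_{\ell-1}$, the induced map is
injective and its values vanish at infinity. Its range is closed, takes all values in
$\Kc(\Hc_\ell)$ at each point, and is a $C_b(\Gamma_\ell)$-module by the Dauns--Hofmann
theorem. By partitions of unity, the range is all of $C_0(\Gamma_\ell,\Kc(\Hc_\ell))$.

Let $\gamma\in\Gamma_\ell$ and $\delta\in S_{\ell-1}\setminus\{\gamma\}$. As $\gamma$ is a
closed point, there is $a\in\Ac$ with $\hat a(\gamma)=0$ and $\norm{\hat a(\delta)}=2$.
Then $\Gamma_\ell\cap\{\norm{\hat a}<1\}$ and $S_{\ell-1}\cap\{\norm{\hat a}>1\}$ are disjoint
open neighborhoods of $\gamma$ and $\delta$ in $S_{\ell-1}$.
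\end{proof}

\begin{theorem}\label{image}
There are c.p.c.\ maps $\sigma_\gamma\colon CB(S_\ell)\to\Bc(\Hc_\ell)$, for
$\gamma\in\Gamma_\ell$ and $1\le\ell\le n$, such that the following are equivalent for
every field $\varphi\in CB(\widehat\Ac)$ of compact operators.
\begin{enumerate}[\rm(a)]
\item $\varphi=\hat a$ for some $a\in\Ac$.
\item For every $\ell$, $\norm{\varphi(\gamma)-\sigma_\gamma(\varphi|_{S_\ell})}\to0$ as
$\gamma\to\infty$ in $\Gamma_\ell$.
\item $\norm{\varphi(\gamma_k)}\to0$ for every sequence in $\widehat\Ac$ with no convergent
subsequence, and every sequence in a layer $\Gamma_\ell$ that converges to a point of
$S_\ell$ has a properly convergent subsequence along which the norm in {\rm(b)} tends
to $0$.
\end{enumerate}
The formula $\nu_\ell(b)(\gamma):=\sigma_\gamma(b)$ defines a c.p.c.\ map
$\nu_\ell\colon\Ac_\ell\to C_b(\Gamma_\ell,\Kc(\Hc_\ell))$ that is multiplicative modulo
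$C_0(\Gamma_\ell,\Kc(\Hc_\ell))$. It is completely isometric if $\Gamma_\ell$ is dense in
$S_{\ell-1}$. If $\Gamma_n$ is the set of characters, then $\Ac$ has norm controlled dual
limits, with $\tilde\sigma_k=\sigma_{\gamma_k}$.
\end{theorem}

\begin{proof}
Let $s_\ell\colon\Ac_\ell\to\Ac$ be a c.p.c.\ right inverse of
$a\mapsto\hat a|_{S_\ell}$ (Choi--Effros). For $\gamma\in\Gamma_\ell$, let $\sigma_\gamma$ be a
c.p.c.\ extension of $\pi_\gamma\circ s_\ell$ to $CB(S_\ell)$ (Arveson).

(a)$\Rightarrow$(b). Apply Lemma~\ref{trivial} to $a-s_\ell(\hat a|_{S_\ell})\in\Jc_\ell$.

(a)$\Rightarrow$(c). The first condition holds because the sets
$\{\norm{\hat a}\ge\varepsilon\}$ are quasi-compact. By (S5), a sequence in $\Gamma_\ell$ that
converges to a point of $S_\ell$ has no cluster point in $\Gamma_\ell$. It therefore tends
to infinity in $\Gamma_\ell$, and (b) applies to it and to all its subsequences. This also
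proves the last assertion of the theorem.

(b) or (c)$\Rightarrow$(a). We show that $\varphi|_{S_\ell}\in\Ac_\ell$ by downward induction,
the case $\ell=n$ being trivial. Assume it for $\ell$, and put
$a:=s_\ell(\varphi|_{S_\ell})$. The field
$$\psi(\gamma):=\varphi(\gamma)-\hat a(\gamma)
=\varphi(\gamma)-\sigma_\gamma(\varphi|_{S_\ell}),\qquad\gamma\in\Gamma_\ell,$$
is continuous with values in $\Kc(\Hc_\ell)$. Under (b) it vanishes at infinity. Under (c),
consider a sequence that tends to infinity in $\Gamma_\ell$. If it has no subsequence
convergent in $\widehat\Ac$, then $\varphi$ and $\hat a$ both tend to $0$ along it. Otherwise
a subsequence converges to a point of $S_{\ell-1}\setminus\Gamma_\ell=S_\ell$, and
$\psi\to0$ along a further subsequence. So again $\psi$ vanishes at infinity. By
Lemma~\ref{trivial}, $\psi=\hat c|_{\Gamma_\ell}$ for some $c\in\Jc_\ell$, and then
$\varphi=\hat a+\hat c$ on $S_{\ell-1}$.

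Finally, $\nu_\ell(b)=\widehat{s_\ell(b)}|_{\Gamma_\ell}$ is c.p.c.\ in $b$, and it is
multiplicative modulo $C_0$ because $s_\ell(bb')-s_\ell(b)s_\ell(b')\in\Jc_\ell$. The map
$\Ac_\ell\to\Ac_{\ell-1}$, $b\mapsto\widehat{s_\ell(b)}|_{S_{\ell-1}}$, is completely isometric,
since it is c.p.c.\ and has a $*$-homomorphism as a left inverse. If $\Gamma_\ell$ is dense
in $S_{\ell-1}$, restriction to $\Gamma_\ell$ is an injective $*$-homomorphism on
$\Ac_{\ell-1}$, so $\nu_\ell$ is completely isometric too.
\end{proof}

\begin{remark}
Condition (b) is the description of the image in \cite[Th.~3.4]{BBL17}. Condition (c)
is membership in the algebra $B^*(\widehat\Ac)$ of \cite[Def.~3.9, Cor.~3.11]{BBL17}, with
the control maps fixed independently of the field.
\end{remark}

\section{The $C^*$-algebras of nilpotent Lie groups}\label{nilpotent}

\subsection{The orbit method and the fine strata}\label{orbitmethod}
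Let $\gg$ be a nilpotent Lie algebra, and realize $G$ as $\gg$ with the Campbell--Hausdorff
product $xy$. Subalgebras are then subgroups, and their Lebesgue measures are two-sided Haar
measures. We write $x.\xi$ for the coadjoint action. Fix a Jordan--H\"older basis
$X_1,\dots,X_m$, so that the subspaces $\gg_j:=\spa\{X_1,\dots,X_j\}$ satisfy
$[\gg,\gg_j]\subseteq\gg_{j-1}$. We give $\gg$ and $\gg^*$ the Euclidean norms defined by this
basis. For $\xi\in\gg^*$ put
$$\xi_j:=\dual{\xi}{X_j},\quad B_\xi(X,Y):=\dual{\xi}{[X,Y]},\quad
\gg_k(\xi):=\{X\in\gg_k\mid B_\xi(X,\gg_k)=0\},$$
and $\gg(\xi):=\gg_m(\xi)$. We use three standard facts.
\begin{enumerate}[(K1)]
\item (Vergne; \cite[Th.~1.3.5]{CG90}.) The space $\pg(\xi):=\gg_1(\xi)+\dots+\gg_m(\xi)$ is a
polarization at $\xi$, that is, a $B_\xi$-isotropic subalgebra of codimension
$\frac12\rank B_\xi$. We write $P(\xi)$ for it as a subgroup.
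\item (Puk\'anszky's condition; \cite[\S3.1]{CG90}.) $P(\xi).\xi=\xi+\pg(\xi)^\perp$.
\item (Kirillov \cite{Ki62}, Brown \cite{Br73}.) The representation $\pi_\xi$ induced from the
character $p\mapsto\ee^{\ie\dual{\xi}{p}}$ of $P(\xi)$ is irreducible, and
$\kappa\colon\xi\mapsto[\pi_\xi]$ induces a homeomorphism $\gg^*/G\to\widehat G$. In particular,
$\kappa$ is continuous and open.
\end{enumerate}

For $0\le j\le k\le m$ let $r_{jk}(\xi)$ be the rank of $B_\xi$ on $\gg_j\times\gg_k$, and let
$r:=(r_{jk})$. The \emph{fine strata} are the nonempty level sets of $r$. They are the strata of
\cite[Sect.~4.2]{BBL17}, which are defined by jump indices, because for $1\le j\le k$
\begin{equation}\label{jump}
r_{jk}(\xi)>r_{j-1,k}(\xi)\iff X_j\notin\gg_k(\xi)+\gg_{j-1}.
\end{equation}
The function $r$ is invariant under $G$, under $\RR^\times$, and under translation by
$\ag:=[\gg,\gg]^\perp=r^{-1}(0)$. Since ranks are given by minors, each $r_{jk}$ is lower
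semicontinuous and the strata are semi-algebraic. The set $\Omega_{\rm gen}$ on which all $r_{jk}$
are maximal is a nonempty Zariski open stratum.

Until the end of Subsection~\ref{continuity} we fix a fine stratum $\Omega$ and put
$$e:=\{j\mid r_{jm}>r_{j-1,m}\},\qquad I:=\{k\mid r_{kk}>r_{k-1,k}\},\qquad
V:=\spa\{X_k\mid k\in I\}.$$
We shall use twice that a solvable linear system with continuous coefficients and a matrix of
constant rank has a continuous solution, namely the solution of least norm.

\begin{lemma}\label{orbit}
There is a continuous map $\theta\colon\Omega\times\RR^e\to G$ such that $\theta(\xi,t).\xi$ is the
unique point $\eta\in G.\xi$ with $(\eta_j)_{j\in e}=t$. If $x.\xi$ is this point, then
$x\in\theta(\xi,t)\gg(\xi)$.
\end{lemma}

\begin{proof}
If $B_\eta(\gg_{j-1},Y)=0$, then expanding $\ee^{-\ad Y}$ gives
\begin{equation}\label{move}
(\forall X\in\gg_j)\quad\dual{Y.\eta}{X}=\dual{\eta}{X}+B_\eta(X,Y),
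\end{equation}
because the higher terms lie in $[Y,\gg_{j-1}]\subseteq\ker\eta$.

For $j\in e$ and $\eta\in\Omega$, the system $B_\eta(X_i,Y)=\delta_{ij}$, $1\le i\le j$, has rank
$r_{jm}$ and is solvable since $r_{jm}>r_{j-1,m}$. Let $Y_j(\eta)$ be a continuous solution. By
\eqref{move}, the group element $(t_j-\eta_j)Y_j(\eta)$ changes the $j$th coordinate of $\eta$ to
$t_j$ and leaves the earlier coordinates unchanged. Starting from $\xi$, make these moves for the
indices $j\in e$ in increasing order, and let $\theta=\theta(\xi,t)$ be the product of the group
elements used. Then $\theta$ is continuous, and $\eta:=\theta.\xi$ has $e$-coordinates $t$.

Suppose that $x.\xi$ also has $e$-coordinates $t$. Put $Y:=x\theta^{-1}$, so that $x.\xi=Y.\eta$. We
show by induction on $j$ that $B_\eta(\gg_j,Y)=0$. For $j\in e$ the inductive step follows from
\eqref{move}, as $(Y.\eta)_j=\eta_j$. For $j\notin e$ it follows from
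$X_j\in\gg(\eta)+\gg_{j-1}$. Hence $Y\in\gg(\eta)=\theta\gg(\xi)\theta^{-1}$, which gives
$x\in\theta\gg(\xi)$, and $Y.\eta=\eta$ by \eqref{move}.
\end{proof}

\begin{lemma}\label{coord}
Let $N:=\{1,\dots,m\}\setminus I$. There are linear isomorphisms $z_\xi\colon\RR^N\to\pg(\xi)$,
continuous in $\xi\in\Omega$, such that
$$\Phi_\xi\colon V\times\RR^N\to G,\qquad\Phi_\xi(v,u):=v\,z_\xi(u),$$
is a measure preserving diffeomorphism and $\Phi_\xi^{-1}(x)$ is jointly continuous in $(\xi,x)$.
\end{lemma}

\begin{proof}
The increments $r_{k-1,k}-r_{k-1,k-1}$ and $r_{kk}-r_{k-1,k}$ are $0$ or $1$. Their sum is even,
because skew forms have even rank. Thus $r_{mm}=2|I|$, and $\dim\pg(\xi)=|N|$ by (K1).

For $k\in N$, \eqref{jump} shows that the system $B_\xi(X_k+Y,\gg_k)=0$ has a solution
$Y\in\gg_{k-1}$, and this system has constant rank $r_{k-1,k}$. So there is a continuous choice of
$Z_k(\xi)\in\gg_k(\xi)\cap(X_k+\gg_{k-1})$. These $|N|$ independent vectors form a basis of
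$\pg(\xi)$. Put $z_\xi(u):=\sum_{k\in N}u_kZ_k(\xi)$.

By the Campbell--Hausdorff formula, the $k$th coordinate of $\Phi_\xi(v,u)$ is $v_k$ (if $k\in I$) or
$u_k$ (if $k\in N$), plus a polynomial in the variables of index greater than $k$ whose coefficients
are continuous in $\xi$. Such a triangular map has Jacobian $1$, and it is inverted by solving for the
variables of index $m,m-1,\dots,1$ in turn.
\end{proof}

\subsection{Norm continuity of operator fields on a fine stratum}\label{continuity}
By Lemma~\ref{coord}, $V$ is a cross-section of $G/P(\xi)$ for every $\xi\in\Omega$, and its Lebesgue
measure is the invariant measure. We thus realize all the $\pi_\xi$, $\xi\in\Omega$, on $L^2(V)$: a
function $\phi\in L^2(V)$ is extended to $G$ by
\begin{equation}\label{cov}
\phi(xp)=\ee^{-\ie\dual{\xi}{p}}\phi(x),\qquad x\in G,\ p\in P(\xi),
\end{equation}
and $G$ acts by left translation. For $f\in C_c^\infty(G)$,
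\begin{equation}\label{conv}
(\pi_\xi(f)\phi)(x)=\int_Gf(xy^{-1})\phi(y)\,\de y,
\end{equation}
and this is a smooth function on $G$ that satisfies \eqref{cov}.

Define $\omega_\xi(x)$ to be the norm of the restriction of $x.\xi$ to $\Ad(x)\pg(\xi)$. It is the least
norm of a functional with that restriction, that is, of a point of $x.(\xi+\pg(\xi)^\perp)$. So (K2)
gives
\begin{equation}\label{weight}
\omega_\xi(x)=\min_{p\in P(\xi)}|xp.\xi|.
\end{equation}

\begin{lemma}\label{hardy}
For every $f\in C_c^\infty(G)$ there is a constant $c_f$ such that
$$(\forall\xi\in\Omega)(\forall\phi\in L^2(V))\quad
\norm{\omega_\xi\,\pi_\xi(f)\phi}_{L^2(V)}\le c_f\norm{\phi}_{L^2(V)}.$$
\end{lemma}

\begin{proof}
For $X\in\gg$ and a smooth function $\psi$ on $G$ put
$(X\psi)(x):=\frac{\de}{\de t}\psi((tX)x)|_{t=0}$, which is linear in $X$. Let $\psi:=\pi_\xi(f)\phi$.
By \eqref{conv}, $X\psi=\pi_\xi(Xf)\phi$.

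Fix $x\in G$. If $X=\Ad(x)p$ with $p\in\pg(\xi)$, then $(tX)x=x(tp)$, so \eqref{cov} gives
$$(X\psi)(x)=-\ie\dual{x.\xi}{X}\psi(x).$$
Taking the supremum over such $X$ with $|X|\le1$ and using the Cauchy--Schwarz inequality, we obtain
$$\omega_\xi(x)^2|\psi(x)|^2\le\sum_{j=1}^m|(\pi_\xi(X_jf)\phi)(x)|^2.$$
Integration over $V$ proves the lemma, with $c_f^2=\sum_j\norm{X_jf}_{L^1(G)}^2$.
\end{proof}

\begin{lemma}\label{proper}
If $C\subseteq\Omega$ is compact and $M>0$, there is $R>0$ such that $\omega_\xi(v)>M$ for all $\xi\in C$
and all $v\in V$ with $|v|>R$.
\end{lemma}

\begin{proof}
Suppose that $\xi\in C$ and $\omega_\xi(v)\le M$. By \eqref{weight}, $|vp.\xi|\le M$ for some
$p\in P(\xi)$. Let $t$ be the $e$-coordinates of $vp.\xi$, so $|t|\le M$. Since
$\gg(\xi)\subseteq\pg(\xi)$, Lemma~\ref{orbit} gives $\theta(\xi,t)\in vP(\xi)$. Hence $v$ is the first
component of $\Phi_\xi^{-1}(\theta(\xi,t))$. This is a continuous function of $(\xi,t)$, so it is bounded
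on $C\times\{|t|\le M\}$.
\end{proof}

\begin{proposition}\label{normcont}
For every $a\in C^*(G)$, the map $\xi\mapsto\pi_\xi(a)$ is norm continuous from $\Omega$ into
$\Kc(L^2(V))$.
\end{proposition}

\begin{proof}
By density we may take $a=f\in C_c^\infty(G)$. As $\Omega$ is metrizable, it suffices to work on a compact
set $C\subseteq\Omega$. Let $E_R$ be multiplication by the indicator function of $\{|v|\le R\}$. By
\eqref{cov}, \eqref{conv} and Lemma~\ref{coord}, $\pi_\xi(f)$ has the kernel
$$K_\xi(v,v')=\int_{\RR^N}f\bigl(v\,\Phi_\xi(v',u)^{-1}\bigr)\,\ee^{-\ie\dual{\xi}{z_\xi(u)}}\,\de u.$$
The integrand is jointly continuous and vanishes unless $\Phi_\xi(v',u)\in(\supp f)^{-1}v$. For $\xi\in C$
and $|v|\le R$, this confines $(v',u)$ to a fixed compact set, by Lemma~\ref{coord}. So
$\xi\mapsto E_R\pi_\xi(f)$ is continuous on $C$ in the Hilbert--Schmidt norm.

Given $M>0$, choose $R$ as in Lemma~\ref{proper}. Then Lemma~\ref{hardy} gives
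$$\sup_{\xi\in C}\norm{\pi_\xi(f)-E_R\pi_\xi(f)}\le c_f/M.$$
Thus $\xi\mapsto\pi_\xi(f)$ is a uniform limit of continuous maps from $C$ into $\Kc(L^2(V))$.
\end{proof}

\subsection{Arranging the strata into layers}

\begin{definition}
An \emph{admissible filtration} is a chain
$\gg^*=F_0\supsetneq F_1\supsetneq\dots\supsetneq F_n=\emptyset$ of closed semi-algebraic sets, invariant
under $G$ and $\RR^\times$, such that $r$ is locally constant on each
$U_\ell:=F_{\ell-1}\setminus F_\ell$, and such that $U_1=\Omega_{\rm gen}$ and $U_n=\ag$.
\end{definition}

\begin{lemma}\label{filtration}
\begin{enumerate}[\rm(a)]
\item The fine strata can be enumerated as $U_1,\dots,U_n$ so that all the unions
$U_1\cup\dots\cup U_\ell$ are open. Every such enumeration defines an admissible filtration.
\item There is an admissible filtration in which each $U_\ell$ is dense in $F_{\ell-1}$.
\end{enumerate}
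\end{lemma}

\begin{proof}
Put $|r|:=\sum_{j\le k}r_{jk}$. By lower semicontinuity, every $\eta$ near a given point $\xi$ satisfies
\begin{equation}\label{lsc}
r(\eta)=r(\xi)\quad\text{or}\quad|r|(\eta)>|r|(\xi).
\end{equation}

(a) By \eqref{lsc}, any enumeration along which $|r|$ does not increase has open unions. In any
enumeration with open unions, $U_1$ is open, so it meets and hence equals $\Omega_{\rm gen}$. Likewise
$U_n$ is a closed cone, so it contains $0$ and equals $\ag$.

(b) Given $F_{\ell-1}\ne\emptyset$, let $U_\ell$ be the relatively open set of points near which
$r|_{F_{\ell-1}}$ is constant, and put $F_\ell:=F_{\ell-1}\setminus U_\ell$. By \eqref{lsc}, a point that
maximizes $|r|$ on a relatively open subset of $F_{\ell-1}$ belongs to $U_\ell$. So $U_\ell$ is dense in
$F_{\ell-1}$, and the maximum of $|r|$ drops at each step until $F_n=\emptyset$. Clearly
$U_1=\Omega_{\rm gen}$.

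By induction, the $F_\ell$ are invariant under $G$, $\RR^\times$ and translation by $\ag$. They are
semi-algebraic, because $F_\ell$ is the union of the sets
$\overline{F_{\ell-1}\cap\Omega}\setminus\Omega$ over the fine strata $\Omega$, and closures of
semi-algebraic sets are semi-algebraic. Finally, if $\xi\in F_{n-1}\setminus\ag$, then the points
$t\xi\in F_{n-1}$ tend to $0$ as $t\to0$, while $r(t\xi)=r(\xi)\ne r(0)$ for $t\ne0$. This would give
$0\in F_n$. So $F_{n-1}\subseteq\ag$, and equality holds by translation invariance.
\end{proof}

\begin{example}\label{notdense}
Let $\gg$ be the product of two $3$-dimensional Heisenberg algebras, with $[X_3,X_4]=X_1$ and
$[X_5,X_6]=X_2$. There are four fine strata, according to which of $\xi_1,\xi_2$ vanish. None of them is
dense in $\gg^*\setminus\Omega_{\rm gen}=\{\xi_1\xi_2=0\}$. The same is true in $\widehat G$, since $\xi_1$ and
$\xi_2$ are $G$-invariant. The construction in (b) merges the two intermediate strata.
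\end{example}

\subsection{The main theorem}
Let $\Comm(\Ac)$ denote the closed ideal of $\Ac$ generated by commutators.

\begin{theorem}\label{main}
Let $G$ be a connected, simply connected nilpotent Lie group, and put $\Ac:=C^*(G)$. For any admissible
filtration, in particular for the fine stratification, put $S_\ell:=\kappa(F_\ell)$ and
$\Gamma_\ell:=\kappa(U_\ell)$.
\begin{enumerate}[\rm(i)]
\item The $\Gamma_\ell$ are the layers of a norm continuous stratification of $\widehat G$, and the Fourier
transform gives $\Jc_\ell/\Jc_{\ell-1}\simeq C_0(\Gamma_\ell,\Kc(\Hc_\ell))$.
\item The algebra $\Ac$ has norm controlled dual limits, with c.p.c.\ control maps. The image of its Fourier
transform is described by each of the conditions {\rm(b)} and {\rm(c)} of Theorem~\ref{image}.
\item Conditions {\rm(S1)--(S5)} hold, $\ind\Ac=\ind G$, and
$\Ac/\Comm(\Ac)\simeq C_0([\gg,\gg]^\perp)$.
\item For the filtration of Lemma~\ref{filtration}{\rm(b)}, condition {\rm(S6)} holds as well. Thus $\Ac$ is
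special solvable, and for this filtration the maps $\nu_\ell$ are completely isometric.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The sets $S_\ell$ are closed by (K3). Each $U_\ell$ is the disjoint union of finitely many relatively open
sets $U_\ell\cap\Omega$, where $\Omega$ runs over the fine strata. Let $\Sigma_\ell$ be the set of
$\xi\in U_\ell$ such that $\xi_j=0$ for all $j$ in the index set $e$ of the stratum of $\xi$. It is a
semi-algebraic cone. By Lemma~\ref{orbit}, $\xi\mapsto\theta(\xi,0).\xi$ is a continuous retraction of $U_\ell$
onto $\Sigma_\ell$ that is constant on orbits. As $\kappa$ is open, this retraction descends to a continuous
inverse of $\kappa\colon\Sigma_\ell\to\Gamma_\ell$. So the latter map is a homeomorphism, and $\Gamma_\ell$ is
Hausdorff.

For $\ell=n$ we have $V=\{0\}$, and we put $\Hc_n:=\CC$. For $\ell<n$, every stratum that meets $U_\ell$ has
$V\ne\{0\}$, and we identify its space $L^2(V)$ with $\Hc_\ell:=L^2(\RR)$ by a fixed unitary operator. Put
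$\pi_{\kappa(\xi)}:=\pi_\xi$ for $\xi\in\Sigma_\ell$. Proposition~\ref{normcont} now gives a norm continuous
stratification, and Lemma~\ref{trivial} identifies the subquotients.

(ii) The layer $\Gamma_n$ is the set of characters, so Theorem~\ref{image} applies.

(iii) We have already obtained (S1), and (S5) is part of Lemma~\ref{trivial}. The action
$t\cdot\kappa(\xi):=\kappa(t\xi)$ is continuous because $\kappa$ is open. If $\xi_j$ is the first nonzero
coordinate of $\xi$, then the $j$th coordinate is a continuous $G$-invariant function on the invariant subspace
$\gg_{j-1}^\perp$. It recovers $t$ continuously from $\kappa(t\xi)$, which proves (S2).

The homeomorphisms $\Sigma_\ell\to\Gamma_\ell$ are $\RR^\times$-equivariant, and $\Sigma_n=\ag$. The cone
$\Sigma_1$ is the intersection of $\Omega_{\rm gen}$ with a linear subspace of dimension
$m-|e|=m-\max r_{mm}=\ind G$. This proves (S3) and the formula for the index. For (S4) take $h_n:=1$. For
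$\ell<n$ put $h_\ell(\kappa(\xi)):=|\xi|^2$ if $\xi\in\Sigma_\ell$, and $h_\ell:=0$ outside $\Gamma_\ell$.

An irreducible representation annihilates $\Comm(\Ac)$ exactly when it is a character. Hence
$\Comm(\Ac)=\Jc_{n-1}$, and the quotient is $C_0(\ag)$ by (i).

(iv) Density passes from $U_\ell\subseteq F_{\ell-1}$ to $\Gamma_\ell\subseteq S_{\ell-1}$ by the continuity of
$\kappa$. The assertion on $\nu_\ell$ is then part of Theorem~\ref{image}.
\end{proof}

\end{document}
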